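\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Counting unimodular Hermitian lattices in subexponential time, and orbital integrals of torsion elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over an imaginary quadratic field of odd discriminant, we compute the exact number of definite unimodular Hermitian lattices of rank $n$, and all their characteristic masses, in time $\exp(O(\sqrt n))$, although there are more than $\exp(cn^2\log n)$ such lattices. The main step is a quasi-polynomial algorithm for the orbital integrals of torsion elements in classical groups, wildly ramified elements included. For Euclidean unimodular lattices it gives every local factor of the characteristic masses except one dyadic factor, which we leave open. This suffices to obtain the dimension of the spaces of level one automorphic forms on ${\rm SO}_n$, in any rank divisible by $8$, for a positive proportion of the weights.
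\end{abstract}

\section{Introduction}

\subsection{The number of unimodular lattices}

Write ${\rm X}_n$ for the set of isometry classes of positive definite unimodular $\Z$-lattices of rank $n$. If $K$ is an imaginary quadratic field, write ${\rm X}_n^K$ for the analogous set of Hermitian $\OO_K$-lattices. Siegel's formula counts these classes with the weights $1/|\Aut L|$. The unweighted count is a much harder problem. Closed formulas for $|{\rm X}_n^K|$ were obtained by Hashimoto and Koseki for $n=2,3$ \cite{HK}. The records come from complete lists: $n\leq 29$ for ${\rm X}_n$, by Chenevier and Ta\"ibi \cite{CT}, and $n\leq 15$ for $K=\Q(\sqrt{-3})$ \cite{Fe,AS} (see \cite{Sch} for other fields). By Siegel's formula, such lists eventually have more than $\exp(cn^2\log n)$ entries.

A finer invariant is the collection of {\it characteristic masses} \cite{Ch}. For a polynomial $P$ of degree $n$, set
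\[ {\rm m}_n(P)=\sum_{L\in {\rm X}_n}\frac{|\{\gamma\in\Aut L\ :\ \det(X-\gamma)=P\}|}{|\Aut L|}. \]
Define ${\rm m}_n^{\rm even}(P)$ and ${\rm m}^K_n(P)$ in the same way, using the even lattices and ${\rm X}_n^K$ respectively. If $W$ is a representation of the compact group ${\rm O}(n)$, or ${\rm U}(n)$ in the Hermitian case, the corresponding space of automorphic forms of weight $W$ has dimension
\begin{equation}\label{eq:dim}
\sum_L \dim W^{\Aut L}=\sum_P {\rm m}(P)\,{\rm Trace}(c_P;W),
\end{equation}
where $c_P$ is the conjugacy class with characteristic polynomial $P$. The trivial representation gives the class number. Our main result is:

\begin{thmintro}\label{thm:A}
Fix an imaginary quadratic field $K$ of odd discriminant. There is a deterministic algorithm which, given $n$, returns all the ${\rm m}_n^K(P)$, hence the integer $|{\rm X}_n^K|$, in $\exp(O(\sqrt n))$ bit operations.
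\end{thmintro}

The number of polynomials $P$ to be considered is itself $\exp(\Theta(\sqrt n))$. The algorithm never constructs a global lattice.

\subsection{Orbital integrals of torsion elements}

Each characteristic mass is a sum of products of Siegel masses and of local orbital integrals. These integrals are the difficulty. Ta\"ibi computed them in small rank by enumerating lattices \cite{Ta}. Chenevier and Ta\"ibi explain in \cite[\S 1.4]{CT} that their classifications were undertaken in order to recover such integrals, for lack of a direct method.

The local problem reduces to the following one. Let $V$ be a $p$-adic quadratic, symplectic or Hermitian space, and $\gamma$ an isometry of $V$ whose order is a power of $p$. We want the number
\begin{equation}\label{eq:orb}
{\rm Orb}(\gamma)=\sum_{\Lambda}\frac{1}{\vol \Aut(\Lambda,\gamma)},
\end{equation}
where $\Lambda$ runs over the $\gamma$-stable unimodular lattices of $V$ modulo the centralizer of $\gamma$. The admissible base rings are listed in \S\ref{sub:data}, under the name of {\it tame data}, and the Haar measure is fixed in \S\ref{sub:vol}. The word {\it tame} refers only to the involution of the base ring. The eigenvalues of $\gamma$ are wildly ramified in general, and their multiplicities are arbitrary. Tame data cover the orthogonal and symplectic groups over $\Q_p$ for $p$ odd, and the unramified unitary groups over unramified extensions of $\Q_p$ for every $p$.

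\begin{thmintro}\label{thm:B}
There is a deterministic algorithm which computes ${\rm Orb}(\gamma)$, for any tame datum with $p\leq n$ and $\dim_{\Q_p}V\leq n$, in $\exp((\log n)^{O(1)})$ bit operations.
\end{thmintro}

\subsection{Euclidean lattices}

For ${\rm X}_n$, exactly one local situation is not tame: $V$ is a quadratic space over $\Q_2$ and $\gamma$ has $2$-power order. Let us call {\it dyadic table} the list of the numbers \eqref{eq:orb} in this situation, for $\dim V\leq n$, with the even and the odd lattices counted separately. It has only $\exp(O(\log^2 n))$ entries. Denote by $P_{(2)}$ the factor of $P$ whose roots have $2$-power order.

\begin{thmintro}\label{thm:C}
The following can be computed in $\exp(O(\sqrt n))$ bit operations:
\begin{itemize}
\item[(i)] all the ${\rm m}_n(P)$ and ${\rm m}_n^{\rm even}(P)$, if the dyadic table is given;
\item[(ii)] without the table, those for which $P_{(2)}$ is $(X-1)^r$, $(X+1)^r$ or $X^2+1$.
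\end{itemize}
Assume $8\,|\,n$ and let $N>n$ be a power of $2$. Let $W$ be induced from an irreducible representation of ${\rm SO}(n)$ whose infinitesimal character lies in $N\Z^{n/2}$. Then only the masses in {\rm (ii)} contribute to \eqref{eq:dim}.
\end{thmintro}

\subsection{The method}

We count lattice chains, and we follow these counts as a real parameter $\rho$ varies. This is the descent of Waldspurger \cite{Wa} and DeBacker \cite{De}. Tsai \cite{Ts} turned it into an algorithm for large $p$, which reduces orbital integrals to point counts on covers of Hessenberg varieties. For tamely ramified elements of ${\rm GL}_n$ there are combinatorial formulas \cite{KT}. In our situation $p$ is small, and Hessenberg varieties may have dimension of order $n^2$. Two ideas remove these obstacles.

The first is to exchange the roles of $p$ and of $\gamma-1$. Our chains are periodic under $\gamma-1$, and $p$ becomes an operator on their graded pieces. Since $\gamma$ has only $O(\log n)$ distinct cyclotomic factors, {\it the Jordan blocks of this operator have size $O(\log n)$}. There are thus few possible graded pieces (Sect.~\ref{sec:chains}).

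The second is to slide a hyperbolic pair of Jordan blocks away from the others, until the count factorizes. The relations obtained in this way are triangular. They reduce all the Hessenberg counts to those of an anisotropic core of dimension $O(\log^2 n)$, where $p$-adic point counting \cite{LW} applies (Sect.~\ref{sec:slide}). The product used for sliding is that of Young's Hall modules \cite{Yo}, and the slope-by-slope organization was suggested by Mellit's recursion for torus knots \cite{Me}.

\subsection{Motivations and perspectives}

The goal behind this work is $|{\rm X}_n|$ itself, and we do not reach it: {\it we have no efficient method for the dyadic table}. Remark~\ref{rem:two} shows where the argument breaks down. Our results are also theoretical, in that the exponents have not been optimized and the algorithm has not been implemented.

\section{General preliminaries}

\subsection{Tame data}\label{sub:data}

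Let $\OO_0$ be either the ring of integers of a finite unramified extension of $\Q_p$, with a possibly trivial involution $a\mapsto\bar a$, or a product of two such rings exchanged by the involution. We consider rings $\OO$ of two kinds:
\begin{itemize}
\item[--] $\OO=\OO_0$, and we set $\varpi=p$ and $e=1$;
\item[--] $p$ is odd, $\OO=\OO_0[\varpi]$ with $\varpi^2\in p\Z_p^\times$ and $\bar\varpi=-\varpi$, and we set $e=2$.
\end{itemize}
We assume that {\it there is $\theta\in\OO_0$ with $\theta+\bar\theta=1$}. This only excludes $p=2$ with the trivial involution. Set $F=\OO[1/p]$ and $k=\OO/\varpi$, and let $k_0\subset k$ be the fixed field of the involution.

A {\it tame datum} is a finite $F$-module $V$, with a nondegenerate Hermitian or skew-Hermitian form $h$, and an isometry $\gamma$ of order $p^\ell$. A lattice is an $\OO$-lattice, and $\Lambda^\sharp$ denotes the dual of $\Lambda$ for $h$. We fix $n\geq\max(p,\dim_{\Q_p}V)$ and we say that a computation is {\it fast} if it takes $\exp((\log n)^{O(1)})$ bit operations. We set
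\[ \kappa=e\ell=O(\log n),\qquad t=(\gamma-1)(\theta\gamma+\bar\theta)^{-1}. \]
The adjoint of $t$ is $-t$, and $\gamma=(1+\bar\theta t)(1-\theta t)^{-1}$, so that $\OO[t]=\OO[\gamma]$.

We have $V=V_0\perp\dots\perp V_\ell$, where $V_j$ is the kernel of $\Phi_{p^j}(\gamma)$. It is a $\pm$-Hermitian space over $E_j=F[X]/\Phi_{p^j}$, and the centralizer of $\gamma$ is $\prod_j{\rm U}(V_j)$. For $j\geq1$ we set $a_j=p^{j-1}(p-1)$ and $\rho_j=a_j/e$. The $\rho_j$ are increasing positive integers.

\begin{lemma}\label{lem:branch}
Assume $j\geq1$. In $E_j$ we have $\varpi^e=t^{a_j}g_j$, with $g_j$ a unit of $\OO_0[t]$. The maximal order of $E_j$ is generated over $\OO$ by $t$ and $u=\varpi t^{-\rho_j}$. Its radical is generated by $t$, and its quotient by $t$ is $k[u]/(u^e-c_j)$, where $c_j\in k^\times$ is the class of $g_j$.
\end{lemma}

\begin{proof}
The order $\OO_0[X]/\Phi_{p^j}$ is maximal, and in each of its factors $t$ is a uniformizer and $p$ has valuation $a_j$. This settles the case $e=1$. If $e=2$, then $p$ is odd and $u^2=g_j$, so adjoining $u$ gives an \'etale extension.
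\end{proof}

\subsection{Lifting, masses and volumes}\label{sub:vol}

\begin{lemma}\label{lem:hensel}
Let $\mathfrak A$ be a finite $\OO$-algebra with an involution $*$ extending that of $\OO$. Let $\mathfrak r$ be its radical and $\mathfrak r^-$ the set of skew elements of $\mathfrak r$.
\begin{itemize}
\item[(i)] Every $a=a^*$ in $1+\mathfrak r$ is of the form $g^*g$ with $g\in1+\mathfrak r$.
\item[(ii)] The map ${\rm U}(\mathfrak A)\to{\rm U}(\mathfrak A/\mathfrak r)$ is onto, and $x\mapsto(1+\bar\theta x)(1-\theta x)^{-1}$ is a bijection from $\mathfrak r^-$ to its kernel.
\end{itemize}
\end{lemma}

\begin{proof}
For $a=1+r$ we have $(1+\theta r)^*(1+\theta r)=a+\theta\bar\theta r^2$, and (i) follows by iteration. The surjectivity in (ii) follows from (i). The inverse of the bijection is given by the formula defining $t$.
\end{proof}

Assertion (i) says that two nondegenerate forms on the same object, which agree modulo the radical of its endomorphism ring, are isometric.

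Let $\mathfrak A$ be a $*$-stable order of ${\rm End}_{E_j}(V_j)$. The bijection in (ii) has unit Jacobian, so
\begin{equation}\label{eq:vol}
\vol{\rm U}(\mathfrak A)=|{\rm U}(\mathfrak A/\mathfrak r)|\,\vol(\mathfrak r^-)
\end{equation}
for an additive Haar measure which does not depend on $\mathfrak A$. The group ${\rm U}(\mathfrak A/\mathfrak r)$ is a product of finite classical groups. Thus linear algebra gives, in polynomial time, the ratio of the volumes of the stabilizers of two given lattices, or lattice chains, over the maximal order of $E_j$. In the same way it gives the order of the isometry group of a finite $\pm$-Hermitian $\OO$-module. We normalize the Haar measure on ${\rm U}(V_j)$ by giving volume $1$ to the stabilizer of a chosen lattice over the maximal order.

If a product of some of the ${\rm U}(V_j)$ acts on a set $Y$ with compact open stabilizers, the {\it mass} of $Y$ is the sum over the orbits of $1/\vol({\rm stabilizer})$. If $Y'\to Y$ is equivariant and its fibers have $r$ elements, the mass of $Y'$ is $r$ times that of $Y$.

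\subsection{Point counting}\label{sub:LW}

By Lauder and Wan \cite{LW}, the zeros in $\mathbb F_{p^f}^N$ of a polynomial of degree $D$ can be counted deterministically in $(pfDN)^{O(N^2)}$ bit operations. A system of $r$ equations reduces to $2^r$ such counts by inclusion-exclusion. So {\it we can count fast the solutions over $k_0$ of a system whose number of unknowns, number of equations and degrees are $\kappa^{O(1)}$}. Exhaustive search would not do, as $|k_0|$ may be exponential in $n$.

\section{Chains and their residues}\label{sec:chains}

We fix a tame datum, and we assume $\ell\geq1$ since \eqref{eq:vol} settles the case $\gamma=1$. For a real $\rho\geq0$, let $V_{\geq\rho}$ (resp.\ $V_{>\rho}$) be the sum of the $V_j$ with $j\geq1$ and $\rho_j\geq\rho$ (resp.\ $\rho_j>\rho$). All filtrations are decreasing, indexed by $\R$, and left continuous. We write $L_{s+}$ for $L_{s+\epsilon}$ with $\epsilon>0$ small, and we call $s$ a {\it jump} if $L_s\neq L_{s+}$.

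\begin{definition}
A $\rho$-chain in $V_{\geq\rho}$, or in $V_{>\rho}$, is a filtration $(L_s)$ by lattices such that, for all $s$,
\[ tL_s=L_{s+1},\qquad \varpi L_s\subset L_{s+\rho},\qquad L_s^\sharp=L_{(-s)+}. \]
Its residue is $\gr L=\bigoplus_sL_s/L_{s+}$.
\end{definition}

Let $y$ be the operator of degree $\rho$ induced by $\varpi$. The residue is a {\it $\rho$-module}, by which we mean an $\R$-graded $\OO[t^{\pm1},y]$-module $B$ such that:
\begin{itemize}
\item[--] $t$ has degree $1$, $y$ has degree $\rho$, and $\varpi$ acts as $0$ if $\rho>0$ and as $y$ if $\rho=0$;
\item[--] $\bigoplus_{0\leq s<1}B_s$ has finite length over $\OO$, called the {\it length} of $B$;
\item[--] there are perfect pairings $h:B_s\times B_{-s}\to F/\OO$, with the symmetry of $h$, for which $t$ and $y$ obey the same adjunction rules as $t$ and $\varpi$.
\end{itemize}
Residues have length $\leq n$. We denote by $\mu_\rho(B)$ (resp.\ $\mu^+_\rho(B)$) the mass of the set of $\rho$-chains in $V_{\geq\rho}$ (resp.\ $V_{>\rho}$) whose residue is isometric to $B$.

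\subsection{Types}

Assume that $y$ is nilpotent on $B$. By the theory of Jordan blocks, $B$ is a direct sum of {\it segments}. A segment $S$ of {\it size} $m$ is generated by one homogeneous element, over a local factor of $\OO$, with the single extra relation $y^m=0$. Writing the degree of the generator as $c-(m-1)\rho/2$ defines the {\it center} $c\in\R/\Z$ of $S$. The dual segment $S^\vee$ has center $-c$. We write ${\rm H}(S)$ for $S\oplus S^\vee$ with its hyperbolic form.

A segment $S$ is self-dual exactly when $k$ is a field and $c\in\{0,\frac12\}$. In this case, let $M_S$ be the part of degree $c-(m-1)\rho/2$ of
\[ \ker y^m/(\ker y^{m-1}+y\ker y^{m+1}). \]
Its dimension is the multiplicity of $S$ in $B$, and $\varpi\,h(v,t^{-2c}y^{m-1}w)$ is a nondegenerate $\pm$-Hermitian form on it, with values in $k$. The {\it type} of $B$ consists of the multiplicities of all the segments, and of the isometry classes of the $M_S$.

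Lemma~\ref{lem:hensel}~(i) gives the Krull-Schmidt theorem for forms \cite{QSS}: {\it $B$ is the orthogonal sum of the $S\otimes M_S$ for $S$ self-dual and of modules ${\rm H}(S)$ for $S$ not self-dual, and it is determined up to isometry by its type}. There are at most two classes of $M_S$ in each dimension. If $\dim M_S\geq3$, then $M_S$ is isotropic and ${\rm H}(S)$ is an orthogonal summand of $B$.

A type is {\it centered} if all its segments have center $0$ or $\frac12$. The set of centered types does not depend on $\rho$.

\begin{lemma}\label{lem:split}
\begin{itemize}
\item[(i)] If $r$ of the $\rho_j$ exceed $\rho$, then $y^{er}$ kills the residue of every $\rho$-chain in $V_{>\rho}$.
\item[(ii)] Assume $\rho=\rho_j$. The residue of a $\rho$-chain in $V_{\geq\rho}$ is $B'\perp B''$, with $B'$ killed by $y^e-c_jt^{a_j}$ and $B''$ killed by $y^{\kappa-e}$. We have
\[ \mu_\rho(B'\perp B'')=\lambda_j(B')\,\mu_\rho^+(B''), \]
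where $\lambda_j(B')$ can be computed in polynomial time.
\end{itemize}
\end{lemma}

\begin{proof}
The product of the $\varpi^e-t^{a_i}g_i(t)$, for $\rho_i>\rho$, kills $V_{>\rho}$. As $a_i>e\rho$, its leading term is $y^{er}$. This is (i).

In case (ii), the operator $u=\varpi t^{-\rho}$ preserves each $L_s$. It is a unit on $V_j$ and it is topologically nilpotent on $V_{>\rho}$. So a $\rho$-chain is the same as a pair of $\rho$-chains, one in $V_j$ and one in $V_{>\rho}$. The formula follows, with $\lambda_j(B')$ the mass of the chains in $V_j$ with residue $B'$.

By Lemma~\ref{lem:branch}, these are chains of lattices over the maximal order of $E_j$. Forgetting the form, such a chain is a direct sum of chains of rank one, and its endomorphism ring modulo the radical is that of its residue. A form on the residue lifts: take any lift $\varphi$ and replace it by $\theta\varphi\pm\bar\theta\varphi^*$. By Lemma~\ref{lem:hensel} the lift is unique up to isometry. So $B'$ determines one explicit chain in one explicit space. If this space is not isometric to $V_j$ then $\lambda_j(B')=0$. Otherwise $\lambda_j(B')$ is given by \eqref{eq:vol}.
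\end{proof}

\subsection{Moving the jumps}

We use two operations on chains. The first is {\it reindexing}. Let $J\subset\R$ be stable under $s\mapsto-s$ and $s\mapsto s\pm1$. Let $\phi$ be an increasing homeomorphism of $\R$ commuting with these maps, such that $\phi(s+\rho)=\phi(s)+\rho'$ for $s\in J$. Then $L'_{\phi(s)}=L_s$ defines a bijection from the $\rho$-chains with jumps in $J$ to the $\rho'$-chains with jumps in $\phi(J)$, because the condition on $\varpi$ need only be checked at the jumps. The residue is unchanged, except for its grading.

The second operation separates jumps. For $d\in\{-1,0,1\}$, a {\it filtration of degree $d$} on a $\rho$-module $B$ is a finite filtration $(\mathcal F^w)$ by graded $\OO[t^{\pm1}]$-submodules such that
\[ y\mathcal F^w\subset \mathcal F^{w+d},\qquad(\mathcal F^w)^\perp=\mathcal F^{(-w)+}. \]
Then $\gr_{\mathcal F}B$ is bigraded, by degree and by {\it weight} $w$, and $y$ has bidegree $(\rho,d)$ on it. Segments and types make sense for bigraded modules. A segment now also has a {\it mean weight}, which must be $0$ for it to be self-dual. A bigraded module is {\it pure} if all its segments have mean weight $0$.

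Assume that $\rho$ is rational with denominator $q$, and set $\Gamma=\frac1{4q}\Z$.

\begin{lemma}\label{lem:perturb}
Let $\epsilon>0$ be small, with $\rho+d\epsilon>0$. In a given space, there is a natural bijection between:
\begin{itemize}
\item[(i)] the pairs $(L,\mathcal F)$, with $L$ a $\rho$-chain with jumps in $\Gamma$ and $\mathcal F$ a filtration of degree $d$ on $\gr L$ with jumps in $[-\kappa,\kappa]$;
\item[(ii)] the $(\rho+d\epsilon)$-chains $L'$ with jumps in $\Gamma+\epsilon[-\kappa,\kappa]$.
\end{itemize}
The residue of $L'$ is $\gr_{\mathcal F}\gr L$, with bidegree $(s,w)$ placed in degree $s+\epsilon w$.
\end{lemma}

\begin{proof}
Define $L'_{s+\epsilon w}$ as the inverse image in $L_s$ of $\mathcal F^w(L_s/L_{s+})$. Conversely, set $L_s=L'_{s-\kappa\epsilon}$ for $s\in\Gamma$. Then $\varpi L_s\subset L'_{s+\rho-(\kappa+1)\epsilon}$, and this lattice is $L_{s+\rho}$ since $L'$ has no jump in between. The remaining conditions on $L'$ and on $\mathcal F$ match term by term.
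\end{proof}

Call {\it wall} a rational $\rho\geq0$ with denominator $\leq2\kappa+2$. The $\rho_j$ are walls. Let $N(A,B)$ be the number of filtrations of degree $-1$ on $B$ with $\gr_{\mathcal F}B\simeq A$.

\begin{prop}\label{prop:walls}
Let $A$ be a centered type with segments of size $\leq\kappa$. The function $\rho\mapsto\mu_\rho(A)$ is constant between two consecutive walls. At a wall $\rho$ we have
\begin{align}
\mu_{\rho+\epsilon}(A)&=\mu^+_\rho(A),\label{eq:right}\\
\mu_{\rho-\epsilon}(A)&=\sum_BN(A,B)\,\mu_\rho(B)\qquad(\rho>0).\label{eq:left}
\end{align}
In \eqref{eq:left}, $A$ is viewed as a pure bigraded module, and $B$ runs over the classes of $\rho$-modules with degrees in $\Gamma$.
\end{prop}

\begin{proof}
The jumps of a chain of type $A$, and their translates by $\rho$, lie in the sets $i\rho/2+\frac12\Z$ with $|i|\leq\kappa+1$. These sets are disjoint unless $\rho$ is a wall. So reindexing gives the first assertion.

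Formula \eqref{eq:left} is Lemma~\ref{lem:perturb} for $d=-1$. Now take $d=1$. A module $B$ with $y$ nilpotent has exactly one filtration satisfying $y\mathcal F^w\subset\mathcal F^{w+1}$ whose associated graded is pure, namely the monodromy filtration \cite[1.6.1]{Del}. It is self-dual by uniqueness. Passing to the associated graded preserves the sizes, the centers and the spaces $M_S$. As $B$ is determined by its type, we obtain \eqref{eq:right}.
\end{proof}

\section{Sliding a hyperbolic pair}\label{sec:slide}

Two things are missing to cross a wall by Proposition~\ref{prop:walls}: the values of $\mu_\rho^+$ on the types which are not centered, and the numbers $N(A,B)$. The same device gives both.

Fix a wall $\rho>0$. Let $\mathcal B$ be the set of classes of $\rho$-modules of length $\leq n$, with degrees in $\Gamma$, which are killed by $y^{\kappa-e}(y^e-c_jt^{a_j})$ if $\rho=\rho_j$, and by $y^\kappa$ if $\rho$ is none of the $\rho_j$. By Lemma~\ref{lem:split}, only these contribute to \eqref{eq:left}. The part on which $y$ is invertible is semisimple, and it is classified by multiplicity spaces as above, over the factors of $k[u]/(u^e-c_j)$.

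Let $\mathcal A$ be the set of classes of bigraded modules of length $\leq n$, with $y$ of bidegree $(\rho,-1)$, degrees in $\Gamma$, weights in $\frac14\Z\cap[-3\kappa,3\kappa]$, and $y^\kappa=0$. Note that $y^\kappa$ kills $\gr_{\mathcal F}B$ for every $B\in\mathcal B$ and every $\mathcal F$ of degree $-1$.

Only $O(\kappa^3)$ indecomposable modules occur in $\mathcal A$ or $\mathcal B$. Hence
\begin{equation}\label{eq:size}
|\mathcal A|,\ |\mathcal B|\ \leq\ (2n+2)^{O(\kappa^3)}.
\end{equation}

\subsection{Three counts}

Submodules are always graded, or bigraded. For a segment $S$, let $h_{S,C}^B$ be the number of totally isotropic submodules $U\subset B$ with $U\simeq S$ and $U^\perp/U\simeq C$. For $B,C\in\mathcal B$ and a bigraded segment $S$, let $\tilde h^B_{S,C}$ be the number of pairs $(U,\mathcal F)$ as follows: $U\subset B$ is a totally isotropic submodule with $U^\perp/U\simeq C$, and $\mathcal F$ is a filtration on $U$ with $y\mathcal F^w\subset\mathcal F^{w-1}$ and $\gr_{\mathcal F}U\simeq S$.

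\begin{lemma}\label{lem:count}
The following numbers can be computed fast, for $S$ of size $\leq\kappa$:
\begin{itemize}
\item[(i)] $N(A,B)$, for $A\in\mathcal A$ and $B\in\mathcal B$ of length $\leq4\kappa^2$;
\item[(ii)] $h^B_{S,C}$ for $B,C$ both in $\mathcal A$ or both in $\mathcal B$, and $\tilde h^B_{S,C}$ for $B,C\in\mathcal B$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $B$ has length $\kappa^{O(1)}$. Each object to be counted is a filtration of $B$ whose associated graded is isometric to a fixed model, namely $A$ or $S\oplus C\oplus S^\vee$. Consider the degree-preserving $k[t^{\pm1}]$-linear isomorphisms $g$ from the model to $B$ which carry the standard filtration to such a filtration and induce an isometry on the associated graded. In homogeneous bases, $g$ and $g^{-1}$ are matrices over $k_0$ of size $\kappa^{O(1)}$, subject to $\kappa^{O(1)}$ equations of degree $\leq2$. Every object arises from the same number of maps $g$. This number is the order of the group of filtered linear automorphisms of the model inducing an isometry on the associated graded, and it is a count of the same kind. So \S\ref{sub:LW} applies. This proves (i). In (ii) it also allows us to require that $U$ lie in a given submodule, which is a linear condition.

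Now let $B$ be arbitrary. Write $B=\bigoplus_TT\otimes M_T$ over the indecomposables $T$, the form being induced by pairings between $M_T$ and $M_{T^\vee}$. A product $G$ of finite classical groups acts through the $M_T$. For a family $Z=(Z_T)$ of subspaces $Z_T\subset M_T$, set $B_Z=\bigoplus T\otimes Z_T$. For each $U$ there is a smallest $Z$ with $U\subset B_Z$. It satisfies $\dim Z_T\leq\kappa^2$, since $U$ and $T$ have length $\leq\kappa$. By M\"obius inversion in the lattices of subspaces, the wanted number is therefore
\[ \sum_Z b(Z)\,r(Z). \]
Here $Z$ runs over the families with $\dim Z_T\leq\kappa^2$, the number $r(Z)$ counts the objects with $U\subset B_Z$, and $b(Z)$ is an explicit integer depending only on the dimensions.

The number $r(Z)$ depends only on the $G$-orbit of $Z$. By Witt's theorem, this orbit is determined by the dimensions and the isometry classes of the induced pairings. So there are $\kappa^{O(\kappa^3)}$ orbits, and their sizes are given by the classical formulas. Finally, $Z$ is contained in a nondegenerate family $Z'$ of at most twice its dimension. Write $B=B_{Z'}\perp B''$. For $U\subset B_Z$ we have
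\[ U^\perp/U=\big((U^\perp\cap B_{Z'})/U\big)\perp B'', \]
and $B_{Z'}$ has length $\kappa^{O(1)}$. We get $r(Z)$ from the first paragraph, by summing over the classes of the first summand for which the right-hand side is isometric to $C$.
\end{proof}

\subsection{The sliding relations}

In this subsection all the modules are in $\mathcal A$, or all are in $\mathcal B$ with $y$ nilpotent. Consider the formal sum and the integer
\[ S*C=\sum_Bh^B_{S,C}\,[B],\qquad\nu(B)=\sum_{i=1}^\kappa{\rm length}(\ker y^i). \]

\begin{lemma}\label{lem:triangular}
The class of $C\perp{\rm H}(S)$ occurs in $S*C$, and every other class which occurs has a smaller $\nu$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $U\subset B$ be counted by $h^B_{S,C}$. The length of $\ker y^i$ is subadditive in exact sequences, so $\nu(B)\leq\nu(C\perp{\rm H}(S))$. If equality holds, then for each $i$ the kernel of $y^i$ on $B$ maps onto its kernel on $B/U$. The generators of the segments of $B/U$ then lift to elements with the same annihilator, and $U$ is a direct summand. Dually, the map $B\to U^\vee$ has a section $s$. Let $\psi:U^\vee\to U$ be the map such that $h(\psi(v),s(w))=h(s(v),s(w))$. Then $s-\theta\psi$ is a section with totally isotropic image. Hence $B\simeq{\rm H}(U)\perp U^\perp/U$.
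\end{proof}

We extend $\mu^+_\rho$ and $N(\cdot,B)$ linearly to formal sums.

\begin{lemma}\label{lem:slide}
\begin{itemize}
\item[(i)] In $\mathcal B$, let $S'$ be obtained from $S$ by adding $\frac1{4q}$ to the degrees. Then $\mu_\rho^+(S*C)=\mu_\rho^+(S'^\vee*C)$.
\item[(ii)] In $\mathcal A$, let $S'$ be obtained from $S$ by adding $\frac14$ to the weights, and assume that these stay in $[-3\kappa,3\kappa]$. Then $N(S*C,B)=N(S'^\vee*C,B)$ for all $B\in\mathcal B$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<\delta<\frac1{4q}$, let $S_\delta$ be $S$ with its degrees increased by $\delta$. Let $f(\delta)$ be the mass of the $\rho$-chains in $V_{>\rho}$ with residue $C\perp{\rm H}(S_\delta)$. If $c\in\Gamma$ is the center of $S$, the jumps lie in the three sets
\[ \Gamma,\qquad c+\delta+\tfrac1{2q}\Z,\qquad-c-\delta+\tfrac1{2q}\Z. \]
These sets are disjoint and stable under translation by $\rho$. By reindexing, $f$ is constant.

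For $\delta$ near $0$, apply Lemma~\ref{lem:perturb} with $d=0$ and with jumps $-1,0,1$. Such a filtration has the form $U\subset U^\perp\subset\gr L$, with $U$ a totally isotropic submodule, and we get $f=\mu^+_\rho(S*C)$. For $\delta$ near $\frac1{4q}$, the degrees of $S_\delta$ are just below $\Gamma$ and those of its dual just above. So $U\simeq S'^\vee$, and $f=\mu_\rho^+(S'^\vee*C)$. This proves (i).

For (ii), shift the weights of $S$ by $0<\delta<\frac14$ and set $f(\delta)=N(C\perp{\rm H}(S_\delta),B)$. If $w$ is a weight of $S$, the jumps lie in $\frac14\Z$ and in $\pm(w+\delta)+\frac12\Z$. These sets are disjoint and stable under translation by $1$, so $f$ is again constant. For $\delta$ near $0$, rounding the jumps to $\frac14\Z$ identifies the filtrations counted by $f$ with the pairs $(\mathcal F,U)$, where $\mathcal F$ has degree $-1$ and jumps in $\frac14\Z$, and $U\simeq S$ is a totally isotropic submodule of $\gr_{\mathcal F}B$ with $U^\perp/U\simeq C$. So $f=N(S*C,B)$. The other end of the interval gives $f=N(S'^\vee*C,B)$.
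\end{proof}

By Lemma~\ref{lem:triangular}, each of these relations expresses the value at $C\perp{\rm H}(S)$ as a {\it positive} multiple of the value at $C\perp{\rm H}(S')$, plus a combination of values at modules with smaller $\nu$. The coefficients are computed fast by Lemma~\ref{lem:count}.

\begin{prop}\label{prop:uncenter}
The values of $\mu^+_\rho$ on $\mathcal B$ can be computed fast from its values on the centered types.
\end{prop}

\begin{proof}
A type which is not centered is of the form $C\perp{\rm H}(S)$, with the center of $S$ in $]0,\frac12[$. Apply Lemma~\ref{lem:slide}~(i). We argue by induction on $\nu$, and for fixed $\nu$, on the sum of the numbers $\frac12-c$ over the segments with center $c\in\,]0,\frac12[$. We obtain a triangular linear system, whose size is bounded by \eqref{eq:size}.
\end{proof}

\begin{prop}\label{prop:N}
The numbers $N(A,B)$, for $A\in\mathcal A$ pure and $B\in\mathcal B$, can be computed fast.
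\end{prop}

\begin{proof}
We tabulate them by induction on the length of $A$, then on $\nu(A)$. Suppose that $A$ has no orthogonal summand ${\rm H}(S)$. Then all its segments are self-dual, with multiplicity $\leq2$. Its length is at most $2\kappa(\kappa+1)\leq4\kappa^2$, and Lemma~\ref{lem:count}~(i) applies.

Otherwise write $A=A_0\perp{\rm H}(S)$. Let $\tilde S$ be $S$ with its weights increased by $2\kappa$, and set $\tilde A=A_0\perp{\rm H}(\tilde S)\in\mathcal A$. The weights of $\tilde S$ exceed $3\kappa/2$, and those of $A_0$ are less than $\kappa/2$. So if $\gr_{\mathcal F}B\simeq\tilde A$, then $U=\mathcal F^\kappa$ is stable under $y$, and it is totally isotropic. Giving $\mathcal F$ amounts to giving $U$, a filtration on $U$, and a self-dual filtration on $U^\perp/U$. Therefore
\begin{equation}\label{eq:far}
N(\tilde A,B)=\sum_{C\in\mathcal B}\tilde h^B_{\tilde S,C}\,N(A_0,C).
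\end{equation}
The right-hand side is known, by induction and Lemma~\ref{lem:count}~(ii).

We now slide back. Any $A'\in\mathcal A$ which is not pure has a summand ${\rm H}(T)$ with $T$ of negative mean weight. Raising the weights of $T$ by $\frac14$ keeps them in $[-3\kappa,3\kappa]$. Apply Lemma~\ref{lem:slide}~(ii), and argue by induction on $\nu$, then on the sum of the absolute values of the mean weights. This triangular system expresses each $N(A',\cdot)$ as a combination of the $N(A'',\cdot)$ with $A''$ pure, of the same length, and with $\nu(A'')\leq\nu(A')$. For $\tilde A$, the only terms which keep the value of $\nu$ are those obtained by moving the pair ${\rm H}(\tilde S)$. So the result has the form
\[ N(\tilde A,\cdot)=b\,N(A,\cdot)+\sum_{A''\ {\rm pure},\ \nu(A'')<\nu(A)}b_{A''}\,N(A'',\cdot),\qquad b>0. \]
Together with \eqref{eq:far}, this determines $N(A,\cdot)$. All the systems involved have quasi-polynomial size by \eqref{eq:size}. Their coefficients are counts of subspaces, hence integers of polynomial bit length, so they are solved fast.
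\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

We first compute $\mu_0$ on the centered types, as follows.
\begin{itemize}
\item[A1.] For $\rho>\rho_\ell$ the space $V_{\geq\rho}$ is zero. So $\mu_\rho$ is $1$ on the zero type and $0$ on the others.
\item[A2.] Run through the walls $0<\rho\leq\rho_\ell$ in decreasing order. At each of them, $\mu_{\rho+\epsilon}$ is known on the centered types. Deduce $\mu_\rho^+$ by \eqref{eq:right} and Proposition~\ref{prop:uncenter}. If $\rho$ is one of the $\rho_j$, deduce $\mu_\rho$ by Lemma~\ref{lem:split}; otherwise $\mu_\rho=\mu^+_\rho$. Then deduce $\mu_{\rho-\epsilon}$ by \eqref{eq:left} and Proposition~\ref{prop:N}.
\item[A3.] Deduce $\mu_0$ on the centered types by \eqref{eq:right}.
\end{itemize}
There are $O(n\kappa^2)$ walls. Each of them applies a matrix which is computed fast, so the whole computation is fast.

It remains to glue $V_0$. Write $V=V_0\perp V'$. A unimodular lattice $\Lambda\subset V$ is the same as a pair of integral lattices $\Lambda_0\subset V_0$ and $\Lambda'\subset V'$, together with an isometry $\Lambda_0^\sharp/\Lambda_0\simeq-\Lambda'^\sharp/\Lambda'$. As $t$ kills $V_0$, we have $t\Lambda=t\Lambda'^\sharp$. So $\Lambda$ is $\gamma$-stable if, and only if,
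\[ t\Lambda'^\sharp\subset\Lambda'\subset\Lambda'^\sharp. \]
Setting $L_0=\Lambda'^\sharp$ and $L_{1/2}=\Lambda'$ identifies these lattices $\Lambda'$ with the $0$-chains of centered type. If $B$ is the residue, then $\Lambda'^\sharp/\Lambda'$ is its part $B_0$ of degree $0$. Hence
\[ {\rm Orb}(\gamma)=\sum_{B\ {\rm centered}}\mu_0(B)\,|\Aut B_0|\sum_{\Lambda_0}\frac1{\vol{\rm U}(\Lambda_0)}, \]
where $\Lambda_0$ runs over the classes of integral lattices in $V_0$ with $\Lambda_0^\sharp/\Lambda_0\simeq-B_0$. The Jordan components of $\Lambda_0$ are prescribed by $B_0$, except for the unimodular one, which has a known rank and at most two possible classes. So \S\ref{sub:vol} computes all the remaining factors. $\square$

\begin{example}
Let $\OO$ be the unramified quadratic extension of $\Z_p$, with its nontrivial involution. Let $V=V_1\perp V_2$, where each $V_j$ is an $E_j$-line containing a unimodular lattice. The centralizer is compact, so masses are cardinalities. Set $a=p-1$.

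At $\rho=a$ there is one chain, and its residue is a Hermitian plane. Just below $a$, the trivial filtration gives one chain with two segments of size $1$ and center $\frac12$. The $p+1$ isotropic lines give $p+1$ chains with one segment of size $2$. At each further integer $\rho=a-i>0$, a chain of the latter kind produces $p$ chains of the same kind, and one chain with two segments of size $1$ and center $\frac{1+i}2$. Unimodular lattices correspond to the $0$-chains all of whose centers are $\frac12$. We find
\[ {\rm Orb}(\gamma)=1+\sum_{0<i\leq a,\ i\ {\rm even}}(p+1)p^{i-1}, \]
in agreement with a direct gluing of the two lines along $k[t]/t^i$.
\end{example}

\begin{remark}\label{rem:two}
For $\OO=\Z_2$, a $\rho$-module is no longer determined by the graded module of its monodromy filtration. For instance, let $\rho$ be an even integer and set $u=yt^{-\rho}$. Multiplying the form on a self-dual segment of size $2$ by $1+u$ does not change this graded module. It does change the isometry class, since $(1+u)^2=1$. So the proof of \eqref{eq:right} fails, as does that of Lemma~\ref{lem:triangular}, which uses $\theta$.
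\end{remark}

\section{An application: class numbers and characteristic masses}

\subsection{Proof of Theorem~\ref{thm:A}}

The roots of $P$ are roots of unity. The number of integers $m$ with $\varphi(m)\leq x$ is $O(x)$ \cite{Ba}. It follows that $P$ has $O(\sqrt n)$ distinct irreducible factors. It also follows, by evaluating the generating series at $e^{-1/\sqrt n}$, that there are $\exp(O(\sqrt n))$ possible $P$. So we may fix $P=\prod_{i=1}^sP_i^{r_i}$, with $P_i$ irreducible over $K$.

The field $K_i=K[X]/P_i$ is an abelian CM field, with real subfield $K_i^+$. A positive definite Hermitian $K$-space with an isometry $\gamma$ of characteristic polynomial $P$ is the same as a family of totally positive Hermitian $K_i$-spaces $W_i$ of rank $r_i$. We use two classical results.

(a) (Landherr, see \cite[Ch.~10]{Sc}) The space $W_i$ is classified by the norm residue symbols $\varepsilon_{i,v}=\pm1$ of its determinant, at the finite places $v$ of $K_i^+$ which do not split in $K_i$. The only constraints are that almost all of them are $1$ and that $\prod_v\varepsilon_{i,v}=1$.

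(b) (Shimura, Gan-Hanke-Yu \cite{GHY}) The maximal lattices of $W_i$ form a genus, whose mass has the form $C_i\prod_v\beta_{i,v}$. The constant $C_i$ depends only on $(K_i,r_i)$. It is an explicit product of a power of $2$ and of values of Dirichlet $L$-functions at nonpositive integers. The factor $\beta_{i,v}$ is an explicit rational number depending only on $(K_i,r_i,v,\varepsilon_{i,v})$. It is $1$ when $v$ splits, and when $v$ is inert and $\varepsilon_{i,v}=1$. All these numbers can be computed in polynomial time.

Set $H=\prod_i{\rm U}(W_i)$, and normalize the local Haar measures by the maximal lattices. The number ${\rm m}^K_n(P)$ is the sum of $1/|\Aut(L,\gamma)|$ over the classes of pairs $(L,\gamma)$. For given $(W_i)$, the $\gamma$-stable unimodular lattices form the restricted product of their local analogues. An $H(\mathbb A_f)$-orbit with stabilizer $\mathcal U$ contributes $\vol(H(\Q)\backslash H(\mathbb A_f))/\vol\,\mathcal U$, and the numerator is given by (b). Thus
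\begin{equation}\label{eq:global}
{\rm m}^K_n(P)=\Big(\prod_iC_i\Big)\sum_{(\varepsilon_{i,v})}\ \prod_{i,v}\beta_{i,v}\prod_p{\rm Orb}_p(\gamma),
\end{equation}
where ${\rm Orb}_p(\gamma)$ is defined as in \eqref{eq:orb}.

Fix $p$, and write $\gamma=\gamma'\gamma''$, with $\gamma'$ of order prime to $p$ and $\gamma''$ of $p$-power order. The algebra $\OO_K[\gamma']\otimes\Z_p$ is \'etale over $\OO_K\otimes\Z_p$, so the trace identifies the unimodular forms over these two rings. Decompose it into minimal factors stable under the involution, which we call {\it blocks}. Let $-D$ be the discriminant of $K$. Each block is a ring $\OO$ as in \S\ref{sub:data}: we take $\varpi=\sqrt{-D}$ if $p\,|\,D$, and $\theta=(1+\sqrt{-D})/2$ if $p=2$. So ${\rm Orb}_p(\gamma)$ is a product, over the blocks, of the numbers ${\rm Orb}(\gamma'')$ of tame data.

If $p$ divides neither $D$ nor the order of $\gamma$, then ${\rm Orb}_p(\gamma)$ is $1$ when all the $\varepsilon_{i,v}$ above $p$ are $1$, and $0$ otherwise. The other primes are $O(n)$, and they give polynomially many blocks. Each pair $(i,v)$ belongs to a single block, and each block contains $O(\log n)$ pairs. By Theorem~\ref{thm:B}, we can therefore tabulate fast, for each block $b$ and each choice $\varepsilon_b$ of its signs, the number
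\[ f_b(\varepsilon_b)={\rm Orb}(\gamma'')\prod_{(i,v)\in b}\beta_{i,v}. \]

The sum \eqref{eq:global} may still have exponentially many terms. We detect the $s$ conditions $\prod_v\varepsilon_{i,v}=1$ by characters, which gives
\[ {\rm m}^K_n(P)=2^{-s}\Big(\prod_iC_i\Big)\sum_{I\subset\{1,\dots,s\}}\ \prod_b\ \sum_{\varepsilon_b}f_b(\varepsilon_b)\prod_{(i,v)\in b,\ i\in I}\varepsilon_{i,v}. \]
Since $s=O(\sqrt n)$, this is evaluated in $\exp(O(\sqrt n))$ bit operations. $\square$

\subsection{Proof of Theorem~\ref{thm:C}}

We repeat the argument with $\Q$ in place of $K$. The only new spaces are the quadratic spaces $W_\pm=\ker(\gamma\mp1)$. Their determinants are, up to squares, products of primes dividing twice the order of $\gamma$. There are $O(\sqrt n)$ such primes, so we may fix both determinants. The spaces $W_\pm$ are then classified by their Hasse invariants, subject to local existence and to the product formula. The mass of a maximal lattice in $W_\pm$ is again an explicit constant times explicit local factors \cite{CS}. So the last formula still holds.

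All the blocks are tame, except the one with $p=2$ and $\gamma'=1$. On this block, $\gamma$ has characteristic polynomial $P_{(2)}$, and its factor is read off the dyadic table. This proves (i). If $P_{(2)}=(X\pm1)^r$, every lattice is stable, and the factor is a sum of ratios of $2$-adic densities, given in \cite{CS}. If $P_{(2)}=X^2+1$, the space is a line over $\Q_2(i)$. It contains at most one stable unimodular lattice, whose automorphism group is the whole centralizer. This proves (ii).

For the last assertion, note that the trace of $W$ vanishes outside ${\rm SO}(n)$. The restriction of $W$ to ${\rm SO}(n)$ is a sum of two irreducible representations, each with an infinitesimal character of the form $Nw$, where $w\in\Z^{n/2}$ is regular. Let $\chi_w$ denote the irreducible character with infinitesimal character $w$. On the maximal torus, Weyl's formula gives
\[ \chi_{Nw}(x)=\chi_w(x^N)\prod_{\alpha>0}\frac{x^{N\alpha/2}-x^{-N\alpha/2}}{x^{\alpha/2}-x^{-\alpha/2}}. \]
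This vanishes as soon as $x^\alpha$ is a nontrivial $N$-th root of unity for some root $\alpha$. The $x^\alpha$ are the $x_i^{\pm1}x_j^{\pm1}$ with $i\neq j$. Since $N>n$, all the roots of $P_{(2)}$ are $N$-th roots of unity. So if the trace of $c_P$ is nonzero, any two coordinates $x_i,x_j$ of $2$-power order satisfy $x_i=x_j=x_j^{-1}$. This forces $P_{(2)}=(X\pm1)^r$, unless there is a single such coordinate, in which case $P_{(2)}$ may also be $X^2+1$. $\square$

\end{document}
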